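\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[paper=a4paper,text={145mm,220mm},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\G{\Gamma}
\def\p{\partial}
\def\ol{\overline}
\def\wt{\widetilde}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Twisted Blanchfield pairings and cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

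\begin{abstract}
We give necessary and sufficient conditions for the twisted Blanchfield pairing of a 3-manifold to be nonsingular. For a cover with torsion homology and torsion-free elementary amenable deck group $\G$, the adjoint over the unlocalised group ring is injective exactly when $\cd\G\neq2$. It is surjective exactly when $\cd\G\neq3$ or the cover is induced by a map of nonzero degree to a closed aspherical 3-manifold. In particular, the higher-order Blanchfield forms of the zero surgery on a knot, defined by the rational derived series, are all nonsingular over the integral group ring. We show that the torsion hypothesis cannot be removed, and we correct Powell's criteria for the pairing to be nonsingular and hermitian.
\end{abstract}
\maketitle

\section{Introduction}

Let $(N;A,B)$ be a 3-manifold triad, so that $\p N=A\cup B$ for possibly empty surfaces $A$ and $B$ meeting along their common boundary, and put $\pi=\pi_1(N)$. Let $R$ be a ring with involution, let $S\subset R$ be an involution-invariant Ore set of non-zero-divisors, and put $Q=S^{-1}R$. For an $R$-module $X$, we write $TX$ for the $S$-torsion submodule and $X^\wedge$ for $\Hom_R(X,Q/R)$. Let $V$ be an $(R,\Z\pi)$-bimodule, finitely generated and projective over $R$, with a bimodule isomorphism $\Theta\colon V\to\Hom_R(V,R)$. Powell \cite{Po} associates to these data a sesquilinear \emph{twisted Blanchfield pairing}
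\[\Bl=\Bl_{A,B}\colon TH_1(N,A;V)\times TH_1(N,B;V)\to Q/R.\]
Its adjoint
\[\ad\colon TH_1(N,A;V)\cong TH^2(N,B;V)\to TH_1(N,B;V)^\wedge\]
takes the Poincar\'e dual, lifts it through the Bockstein of $R\to Q\to Q/R$, and evaluates. The pairing is \emph{nonsingular} if $\ad$ is bijective.

The basic examples have $V=R=\Z\G$ for a quotient $\G$ of $\pi$. Free abelian groups give Blanchfield's pairing \cite{Bl}. Solvable groups give the higher-order pairings used in knot concordance \cite{COT,Co,Le06,Le12,CHL}.

Cochran, Orr and Teichner \cite[Theorem~2.13]{COT} prove that their higher-order pairings are nonsingular once the coefficients are localised, either to a principal ideal domain or so as to invert an element of the augmentation ideal. The unlocalised pairings have been treated as singular, or possibly so; see \cite{Le06,Le12} and \cite[Section~6]{CHL}. More is known for $\G=\Z^\mu$. There the kernel of $\ad$ is the maximal pseudonull submodule \cite{Bl,Hi12}. Conway and Orson \cite[Proposition~4.3]{CO} prove nonsingularity for links whose localised Alexander module is the sum of a torsion module and a free module. Closest to our work, Cimasoni, Conway and Simian \cite[Section~1.2]{CCS} treat closed manifolds with torsion Alexander module. They show that the pairing modulo pseudonull elements is nonsingular if $\mu\neq3$, or if $\mu=3$ and the map to the 3-torus has nonzero degree.

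For general coefficients, the main theorem of \cite{Po} states that $\Bl$ is nonsingular if $\Ext^1_R(H_0(N,B;V),Q/R)=0$. It also states that $\Bl$ becomes hermitian under any chain equivalence $C_*(N,B;V)\simeq C_*(N,A;V)$ that is compatible up to homotopy with the maps from $C_*(N;V)$. These statements hold for principal ideal domains and for closed manifolds respectively, but both fail in general, as we show in Section~\ref{sec:examples}. Our first theorem replaces them. Call $V$ \emph{hermitian} if its inner product $\langle v,w\rangle=\ol{\Theta(v)(w)}$ is hermitian.

\begin{theorem}\label{thm:general}
Let $M=H_1(N,B;V)$ if $B\neq\emptyset$, and $M=H_1(N,\mathrm{pt};V)$ otherwise. Put $F=M/TM$ and $H_0=H_0(N,B;V)$.
\begin{enumerate}[(a)]
\item There are isomorphisms
\[\ker\ad\cong T\Ext^1_R(F,R),\qquad
\coker\ad\cong\ker\big(\Ext^1_R(F,Q/R)\to\Ext^1_R(M,Q/R)\big).\]
\item If $H_*(N,B;V)$ is torsion, there is an exact sequence
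\begin{multline*}
0\to\Ext^2_R(H_0,R)\to H_1(N,A;V)\xrightarrow{\ad}H_1(N,B;V)^\wedge\\
\to\Ext^3_R(H_0,R)\to H^3(N,B;V).
\end{multline*}
\item If $V$ is hermitian, then $\Bl_{A,B}(x,y)=\ol{\Bl_{B,A}(y,x)}$ for every triad.
\item Let $V$ be hermitian, let $\sigma\colon TH_1(N,B;V)\to TH_1(N,A;V)$ be a homomorphism, and put $\lambda(x,y)=\Bl(\sigma x,y)$. If $\sigma$ commutes with the maps from $TH_1(N;V)$, then $\lambda$ is hermitian on the image of $TH_1(N;V)$. If $\sigma=f_*$ for an orientation-preserving homeomorphism $f$ that exchanges $A$ and $B$ and is covered by an isometry of the local system $V$, then $\lambda$ is hermitian if and only if $\lambda(x,f_*^2y)=\lambda(x,y)$ for all $x,y$.
\end{enumerate}
\end{theorem}

The proof adapts homological arguments that are familiar over commutative rings \cite{Hi12}. The main work of the paper is to evaluate the obstructions in (b). Write $\cd$ for integral cohomological dimension and $h$ for Hirsch length. Recall that solvable groups are elementary amenable.

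\begin{theorem}\label{thm:main}
Let $k$ be an involution-invariant central subring of $R$ that is an integral domain. Suppose that $H_*(N;V)$ is torsion, and that $\pi$ acts on $V$ through an epimorphism $\phi\colon\pi\to\G$ onto a torsion-free elementary amenable group. Consider
\[\ad\colon H_1(N,\p N;V)\to H_1(N;V)^\wedge.\]
\begin{enumerate}[(a)]
\item If $V$ is a nonzero free $k\G$-module, then $\ad$ is injective if and only if $\cd\G\neq2$.
\item For such $V$, the map $\ad$ is surjective if and only if either $\cd\G\neq3$, or $N$ is closed, $\G$ is virtually polycyclic and $\phi_*[N]\neq0\in H_3(\G;k)$.
\item If $V$ is a flat $k\G$-module and $4\leq h(\G)\leq\infty$, then $\ad$ is bijective.
\end{enumerate}
\end{theorem}

When $\p N\neq\emptyset$, the other adjoint $H_1(N;V)\to H_1(N,\p N;V)^\wedge$ is bijective by Theorem~\ref{thm:general}(b). The group ring of a torsion-free elementary amenable group $G$, over $\Z$ or a field, is an Ore domain \cite{KLM}. Parts (a) and (b) apply to $V=R=kG$, with $\G$ the image of a homomorphism $\pi\to G$. Part (c) also applies to the involution-invariant Ore localisations of $kG$.

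Next we specialise to the rational derived series, defined by $\pi_r^{(0)}=\pi$ and $\pi_r^{(n+1)}=\ker(\pi_r^{(n)}\to H_1(\pi_r^{(n)};\Q))$. Put $\G_n=\pi/\pi_r^{(n+1)}$.

\begin{corollary}\label{cor:closed}
Let $N$ be closed, with $b_1(N)\geq1$ and $H_1(N;\Z\G_0)$ torsion. For every $n\geq1$, the module $H_1(N;\Z\G_n)$ is torsion and its Blanchfield pairing is nonsingular and hermitian. If $N$ is the zero surgery on a knot in $S^3$, this holds for every $n\geq0$.
\end{corollary}

For a knot exterior $X$, Leidy's form \cite{Le06} on $\mathcal A_n=H_1(X;\Z\G_n)$ has adjoint $\mathcal A_n\to H_1(X,\p X;\Z\G_n)\to\mathcal A_n^\wedge$. We can say exactly when it is singular.

\begin{corollary}\label{cor:knot}
For a knot in $S^3$ with nontrivial Alexander polynomial, Leidy's form is singular for every $n\geq1$. For $n=1$ the longitude is a nonzero element of its radical. For $n\geq2$ the group $\pi_1(\p X)$ embeds in $\G_n$, and the adjoint lies in an exact sequence
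\[0\to\mathcal A_n\to\mathcal A_n^\wedge\to\Z[\G_n/\pi_1(\p X)]\to\Z\to0.\]
\end{corollary}

One would like to remove the torsion hypothesis from Theorem~\ref{thm:main} and Corollary~\ref{cor:closed}. This is impossible for every group and for every order.

\begin{proposition}\label{prop:sharp}
Let $\G\neq1$ be finitely generated, torsion-free and elementary amenable. There is a closed 3-manifold $N$ with an epimorphism $\pi\to\G$ such that $TH_1(N;\Z\G)\neq0$ but $\Bl=0$. For each $n\geq0$ there is such an example in which the epimorphism is $\pi\to\G_n$ and $h(\G_n)\geq4$.
\end{proposition}

We also identify the Noetherian rings over which no hypothesis is needed. They include Dedekind domains and integral group rings of finite groups.

\begin{proposition}\label{prop:rings}
Let $R$ be Noetherian and let $Q$ be semisimple. Then $\Bl$ is nonsingular for all triads and all $V$ if and only if $R$ has injective dimension at most one over itself.
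\end{proposition}

Section~\ref{sec:general} proves Theorem~\ref{thm:general}. Section~\ref{sec:groups} computes the group cohomology that we need. Section~\ref{sec:higher} deduces Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:examples} contains the counterexamples and proves the two propositions.

\subsection*{Conventions}
Manifolds called $N$ are compact, connected and oriented. The involution is used without comment to regard $\Hom$ and $\Ext$ as left $R$-modules. When $R$ is a group ring that is an Ore domain, $S=R\smallsetminus\{0\}$.

\section{The adjoint and the symmetry of the pairing}\label{sec:general}

\subsection{The kernel and the cokernel}

Choose a finite cellular model for $(N,B)$, with no relative 0-cells if $B\neq\emptyset$ and with one otherwise. Its chain complex $C=C_*(N,B;V)$ consists of finitely generated projective $R$-modules, and $M=\coker(C_2\to C_1)$. The map $\Theta$ identifies $H^*(N,B;V)$ with $H^*(C;R)$.

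\begin{proof}[Proof of Theorem~\ref{thm:general}(a) and (b)]
Since $M/H_1(C)$ embeds in $C_0$, we have $TM=TH_1(C)$. The Bockstein identifies $TH^2(C;R)$ with the cokernel of $H^1(C;Q)\to H^1(C;Q/R)$. A 1-cocycle is a homomorphism defined on $M$, and coboundaries lift from $Q/R$ to $Q$ because $C_0$ is projective. Hence
\[TH^2(C;R)\cong\coker\big(\Hom_R(M,Q)\to M^\wedge\big),\]
and $\ad$ is restriction to $TM$. The exact sequence
\[0\to F^\wedge\to M^\wedge\to(TM)^\wedge\to\Ext^1_R(F,Q/R)\to\Ext^1_R(M,Q/R)\]
gives the cokernel. As $\Hom_R(M,Q)=\Hom_R(F,Q)$, it also gives
\[\ker\ad\cong\coker\big(\Hom_R(F,Q)\to F^\wedge\big)\cong\ker\big(\Ext^1_R(F,R)\to\Ext^1_R(F,Q)\big).\]
Now $F^\wedge$ is torsion since $F$ is finitely generated, while the $Q$-module $\Ext^1_R(F,Q)$ is torsion-free. So this kernel is $T\Ext^1_R(F,R)$, proving (a).

The universal coefficient spectral sequence gives the exact sequence
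\[0\to\Ext^1_R(H_0,Q/R)\to H^1(C;Q/R)\to H_1(C)^\wedge\to\Ext^2_R(H_0,Q/R)\to H^2(C;Q/R).\]
If $H_*(C)$ is torsion, flatness of $Q$ gives $H^*(C;Q)=0$ and $\Ext^*_R(H_0,Q)=0$. Then $H^*(C;R)$ is torsion and all the Bocksteins are isomorphisms. Applying them yields (b). For later use, note that the last map in (b) is induced by a chain map from $C$ to a projective resolution of $H_0$ lifting the identity of $H_0$.
\end{proof}

\subsection{Hermitian pairings}

\begin{proof}[Proof of Theorem~\ref{thm:general}(c) and (d)]
Triangulate the triad. Let $u\in C^2(N,B;V)$ and $w\in C^2(N,A;V)$ be cocycles dual to $x$ and $y$. Since these classes are torsion, $u=\delta\wt u$ and $w=\delta\wt w$ for relative 1-cochains with values in $Q\otimes_RV$. Form cup products using the inner product, and let $\int$ denote evaluation on the fundamental cycle. Up to a sign fixed by conventions, which plays no role, the definition of $\ad$ reads
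\begin{equation}\label{eq:cup}
\Bl_{A,B}(x,y)=\textstyle\int\wt u\cup w\pmod R.
\end{equation}
The cochain $\wt u\cup\wt w$ vanishes on $\p N$, so the Leibniz rule gives $\int\wt u\cup w=\int u\cup\wt w$. Apply graded commutativity to $[u]\in H^2(N,B;V)$ and $[\wt w]\in H^1(N,A;Q/R\otimes_RV)$. As $V$ is hermitian, this gives $\int u\cup\wt w=\ol{\int\wt w\cup u}$ in $Q/R$, proving (c).

Let $q_A$ and $q_B$ be the maps from $TH_1(N;V)$ to the relative groups. For classes in $TH_1(N;V)$, all four cochains may be chosen to vanish on $\p N$. So \eqref{eq:cup} gives $\Bl_{A,B}(q_Ax,q_By)=\Bl_{B,A}(q_Bx,q_Ay)$, which equals $\ol{\Bl_{A,B}(q_Ay,q_Bx)}$ by (c). This is the first assertion of (d). The second follows from (c) and the naturality of \eqref{eq:cup}:
\[\ol{\lambda(y,x)}=\Bl_{B,A}(x,f_*y)=\Bl_{A,B}(f_*x,f_*^2y)=\lambda(x,f_*^2y).\qedhere\]
\end{proof}

\section{Cohomology of elementary amenable groups}\label{sec:groups}

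In this section $k$ is a commutative integral domain. We prove the following.

\begin{theorem}\label{thm:groups}
Let $\G$ be a finitely generated torsion-free elementary amenable group, and let $n\leq3$.
\begin{enumerate}[(i)]
\item If $h(\G)\geq4$, then $H^n(\G;E)=0$ for every flat $k\G$-module $E$, and $\cd\G\geq4$.
\item If $E$ is a nonzero free $k\G$-module, then $H^n(\G;E)\neq0$ if and only if $n=\cd\G$.
\item If $\cd\G=3$ and $\G$ is not virtually polycyclic, then $H^3(\G;k\G)$ contains $k^2$.
\end{enumerate}
\end{theorem}

Solvable groups of type $FP$ are duality groups, see \cite{Kr}, so for them (ii) is known. Vanishing results in degrees at most two appear in \cite[Chapter~1]{Hi02}. The difficulty here is that $\G$ is usually not finitely presented.

Flatness passes to subgroups. We also use three standard facts; see \cite{Br} for background.
\begin{enumerate}[(G1)]
\item A torsion-free virtually polycyclic group $L$ is a Poincar\'e duality group of dimension $m=h(L)$. For flat $E$ it follows that $H^q(L;E)=0$ unless $q=m$. If $L$ is nilpotent then $H^m(L;E)$ is the module of coinvariants $E_L$, and restriction to a finite index subgroup corresponds to transfer.
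\item If a normal subgroup has vanishing cohomology with coefficients in $E$ in degrees at most three, then so does the whole group.
\item For an increasing union of groups, or a mapping telescope of spaces, there is a Milnor sequence $0\to\varprojlim^1H^{n-1}\to H^n\to\varprojlim H^n\to0$.
\end{enumerate}

\subsection{Metabelian groups of finite rank}

\begin{proposition}\label{prop:meta}
Let $\G$ be finitely generated, with a torsion-free abelian normal subgroup $P$ of finite rank $m$ such that $\G/P\cong\Z^r$. Put $h=m+r$.
\begin{enumerate}[(i)]
\item If $E$ is flat, then $H^n(\G;E)=0$ for $n<h$.
\item If $E$ is free and nonzero, then $H^n(\G;E)\neq0$ if and only if $n=\cd\G$.
\item If $P$ is not finitely generated, then $H^{\cd\G}(\G;k\G)$ contains $k^2$. If in addition $\cd\G=h$, then some element of $\G$ acts on $P\otimes\Q$ with determinant other than $\pm1$.
\end{enumerate}
\end{proposition}

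We will approximate a classifying space by fibre products of trees. Such complexes, and the half-space condition that appears below, come from the work of Bieri--Strebel \cite{BS} and \AA berg \cite{Ab} on finiteness properties. Note that $P$ is a finitely generated $\Z[\Z^r]$-module, because $\G$ is finitely generated and $\Z^r$ is finitely presented.

\begin{lemma}\label{lem:val}
There are nonzero finite-dimensional $\Q_{p_i}$-representations $W_i$ of $\Z^r$, for $1\leq i\leq s$ with $s\geq0$, together with equivariant maps $P\to W_i$, nonzero homomorphisms $\chi_i\colon\Z^r\to\Z$, and decreasing filtrations $(W_i(n))_{n\in\Z}$ by compact open subgroups, with union $W_i$ and intersection $0$, such that:
\begin{enumerate}[(1)]
\item $qW_i(n)=W_i(n+\chi_i(q))$ for all $q\in\Z^r$;
\item each map $P\to\prod_iW_i/W_i(n_i)$ is onto, with kernel isomorphic to $\Z^m$;
\item if $s\geq1$ and $\chi_i(q)>0$ for all $i$, then $\det(q|P\otimes\Q)\neq\pm1$.
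\end{enumerate}
\end{lemma}

\begin{proof}
Choose a subgroup $L\cong\Z^m$ that generates $P$ as a module. In a basis of $L$, the generators of $\Z^r$ and their inverses act by rational matrices. Let $\Sigma$ be the finite set of primes occurring in their denominators, and put $P_p=P\otimes\Z_p$ and $L_p=L\otimes\Z_p$. If $j$ is a product of primes in $\Sigma$, primary decomposition gives $P/jL\cong\prod_{p\in\Sigma}P_p/jL_p$. So $P$ has dense image in $\prod_{p\in\Sigma}P_p$. Moreover the preimage of any compact open subgroup contains some $jL$ with finite index, and is therefore isomorphic to $\Z^m$.

For $p\in\Sigma$, group the joint generalised eigenspaces of $\Z^r$ by the valuations of their eigenvalues. The grouping is Galois invariant, so $P\otimes\Q_p=\bigoplus_\chi W_{p,\chi}$. Here each $\chi\colon\Z^r\to\Q$ is a homomorphism, and every eigenvalue of $q$ on $W_{p,\chi}$ has valuation $\chi(q)$.

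Fix $W=W_{p,\chi}$. Choose $e\geq1$ with $e\chi$ integral, and a finite extension $K/\Q_p$ containing an element $\varpi$ of valuation $1/e$. The commuting operators $\varpi^{-e\chi(q)}q$ on $K\otimes W$ have unit eigenvalues. They therefore generate a finite algebra over the integers of $K$, and so preserve a lattice $\mathcal L$. The subgroups $W(n)=W\cap\varpi^n\mathcal L$ satisfy $qW(n)=W(n+e\chi(q))$.

Since $P_p$ is open and invariant, it contains $W_{p,\chi}$ whenever $\chi\neq0$. Its projection to $W_{p,0}$ is generated by the translates of the projection of $L_p$, so lies in some $W_{p,0}(n)$. Thus $P_p$ is the direct sum of a compact group and the $W_{p,\chi}$ with $\chi\neq0$. Take the latter spaces, for $p\in\Sigma$, as the $W_i$, and take the corresponding $e\chi$ as the $\chi_i$. Then (1) holds, and (2) follows from the first paragraph. In (3), the determinant has positive $p_1$-adic valuation.
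\end{proof}

A \emph{ball} in $W_i$ is a coset $\beta$ of some $W_i(n)$. Let $n(\beta)$ be the least such $n$. The maximal proper sub-balls of a ball, called its \emph{children}, partition it into finitely many pieces, at least two. For each ball, \emph{mark} one child that does not contain $0$.

\begin{lemma}\label{lem:basis}
The indicator functions of the unmarked balls $\beta$ with $n(\beta)\leq n$ form a basis for the compactly supported $W_i(n)$-invariant functions $W_i\to\Z$.
\end{lemma}

\begin{proof}
The indicator of a marked ball is that of its parent minus those of its unmarked siblings. Iterating this terminates, because large ancestors contain $0$ and are unmarked. So the functions span. Given a linear relation, let $\beta$ be a ball occurring in it with $n(\beta)$ maximal, and let $\beta'$ be its marked sibling. Every other ball in the relation either contains both or is disjoint from both. Evaluating at a point of each shows that the coefficient of $\beta$ is zero.
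\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:meta}]
\emph{Step 1: reduction to a split extension.}
Let $I\subset\Z[\Z^r]$ be the augmentation ideal, and let $U\subset P$ consist of the elements killed by a power of $I$. Since $P$ is a Noetherian module, $U\cong\Z^z$ for some $z$, with unipotent action. The quotient $P'=P/U$ is torsion-free, and $P'\otimes\Q$ has no nonzero fixed vector. Hence $I$ generates the unit ideal in the commutative Artinian algebra through which $\Q[\Z^r]$ acts faithfully on $P'\otimes\Q$. So some element of $I$ acts on $P'$ as a nonzero integer $e$. Since $I$ annihilates $H^2(\Z^r;P')$, so does $e$. Pushing out along $e\colon P'\to P'$ therefore embeds $\G/U$ with finite index in $\G^+=P'\rtimes\Z^r$.

By (G1), the spectral sequence for $U\lhd\G$, and Shapiro's lemma,
\[H^n(\G;E)\cong H^{n-z}(\G/U;E_U)\cong H^{n-z}(\G^+;k\G^+\otimes_{k\G}E)\]
for flat $E$. Also $\cd\G\leq z+\cd\G^+$, and (ii) for $\G^+$ forces equality. Thus the proposition for $\G^+$ implies it for $\G$. From now on $\G=P\rtimes\Z^r$.

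\emph{Step 2: the approximating complexes.}
Extend the $\chi_i$ linearly to $\R^r$. Divide $\R^r$ into cells using the hyperplanes on which a coordinate or some $\chi_i$ is an integer. For $d\geq0$ and $v\in\R^r$, set
\[L_d(v)=\ker\Big(P\to\prod_iW_i/W_i\big(\lceil\chi_i(v)\rceil-d\big)\Big)\cong\Z^m.\]
This group is constant on open cells, and grows by finite index on passing to a face. Let $X_d$ be the quotient of $P\times\R^r$ in which $(a,v)\sim(a',v)$ when $a-a'\in L_d(v)$. It is a locally finite polyhedral complex.

By Lemma~\ref{lem:val}(1), $\G$ acts on $X_d$ by $(a,q)(a',v)=(a+qa',v+q)$. There are finitely many orbits of cells, and the stabilisers are the groups $L_d(v)$. Under the affine action of $\G$ on $P\otimes\R=\R^m$, these stabilisers act as lattices of translations. So the diagonal action on $Y_d=\R^m\times X_d$ is free, proper, cocompact and piecewise linear. Thus $Y_d/\G$ is a compact polyhedron of dimension $h$.

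There are proper equivariant quotient maps $X_d\to X_{d+1}$. Since $\bigcup_dL_d(v)=P$, the colimit of the cellular chain complexes $C_*(X_d)$ is $C_*(\R^r)$. The telescope of the $Y_d$ is therefore acyclic. Hence $\cd\G\leq h+1$, and (G3) gives
\begin{equation}\label{eq:milnor}
0\to{\varprojlim}^1H^{n-1}(Y_d/\G;E)\to H^n(\G;E)\to\varprojlim H^n(Y_d/\G;E)\to0.
\end{equation}

\emph{Step 3: their cohomology.}
Write a nonzero free module as $E=\Z\G\otimes J$, with $J$ free over $k$. Then
\[H^n(Y_d/\G;E)\cong H^n_c(Y_d;J)\cong H_c^{n-m}(X_d;J).\]
By Lemma~\ref{lem:val}(2), a finite cochain on $X_d$ assigns to each of finitely many cells of $\R^r$ a compactly supported function $\prod W_i\to J$. This function must be invariant under $\prod W_i(\lceil\chi_i(v)\rceil-d)$, for $v$ in the open cell. In this description the coboundary is that of $\R^r$, and pullback from $X_{d+1}$ is inclusion. Expand the functions in products of the bases of Lemma~\ref{lem:basis}. We obtain, compatibly for all $d$,
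\[C_c^*(X_d;J)=\bigoplus_\beta C_c^*(O_{\beta,d};J),\qquad
O_{\beta,d}=\{v\mid\chi_i(v)>n(\beta_i)+d-1\text{ for all }i\},\]
where $\beta=(\beta_1,\dots,\beta_s)$ runs over the tuples of unmarked balls.

Each $O_{\beta,d}$ is open and convex. If it is nonempty, its compactly supported cohomology is $J$, concentrated in degree $r$, and inclusions between such sets induce isomorphisms. So $H^*(Y_d/\G;E)$ is concentrated in degree $h$, where it equals
\[T_d=\bigoplus_{\beta\in\mathcal B_d}J,\qquad\mathcal B_d=\{\beta\mid O_{\beta,d}\neq\emptyset\}.\]
The maps $T_{d+1}\to T_d$ are the inclusions. For flat $E$ we have $H^*(Y_d/\G;E)\cong H^*(Y_d/\G;k\G)\otimes_{k\G}E$, which is again concentrated in degree $h$. With \eqref{eq:milnor}, this proves (i).

\emph{Step 4: passage to the limit.}
Suppose first that some $v$ has $\chi_i(v)>0$ for all $i$. We may take $v\in\Z^r$. Every $O_{\beta,d}$ is then nonempty, so for free $E$ the cohomology $H^*(\G;E)$ is $T_0$, concentrated in degree $h$. The maps $(a,u)\mapsto(a,u-\tau v)$, for $\tau\geq0$, define a homotopy of $X_0$ starting at the identity. For any given $d$, they factor through $X_0\to X_d$ when $\tau$ is large. So $H_*(X_0)$ injects into each $H_*(X_d)$, and hence into $H_*(\R^r)$. Thus $Y_0$ is acyclic and $\cd\G=h$, which gives (ii). If $P$ is not finitely generated then $s\geq1$. In that case $T_0$ has infinite rank and Lemma~\ref{lem:val}(3) applies, giving (iii).

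Now suppose that there is no such $v$. Then $O_{\beta,d}$ is empty once all the numbers $n(\beta_i)+d-1$ are nonnegative, so $\bigcap_d\mathcal B_d=\emptyset$. But $\mathcal B_d\neq\emptyset$ for every $d$, since $0\in O_{\beta,d}$ when $\beta_i=W_i(-d)$. Therefore infinitely many of the free $k$-modules $K_d=T_d/T_{d+1}$ are nonzero, and
\[\varprojlim T_d=0,\qquad{\varprojlim}^1T_d=\coker\big(T_0\to\varprojlim T_0/T_d\big)\cong\prod_dK_d\Big/\bigoplus_dK_d.\]
The last module contains $k^2$. By \eqref{eq:milnor} it is $H^{h+1}(\G;E)$, and all other cohomology vanishes. So $\cd\G=h+1$, and (ii) and (iii) follow.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{lem:three}
Let $G=P\rtimes\langle t\rangle$, where $t$ has infinite order and $P$ is a countable torsion-free nilpotent group with $h(P)=3$. Then $H^n(G;E)=0$ for $n\leq3$ and every flat $kG$-module $E$.
\end{lemma}

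\begin{proof}
Let $L$ run over the finitely generated subgroups of $P$ of Hirsch length three. Any two are commensurable. By (G1) and (G3), $H^q(P;E)=0$ for $q<3$ and $H^3(P;E)=\varprojlim H^3(L;E)$. So $H^n(G;E)=0$ for $n<3$, and $H^3(G;E)$ consists of the $t$-invariant classes $c\in H^3(P;E)$.

Fix $L$ and put $L'=L\cap t^{-1}Lt$. Let $\rho_0,\rho_1\colon H^3(L;E)\to H^3(L';E)$ be induced by inclusion and by conjugation by $t$. For $E=kG$, these groups are graded by the exponent of $t$. The map $\rho_0$ preserves the grading, and it is injective because it is the transfer $k[L\backslash G]\to k[L'\backslash G]$. The map $\rho_1$ shifts the grading by one. Looking at an extreme homogeneous component shows that $\rho_0-\rho_1$ is injective. This persists for flat $E$, since the maps are obtained by applying $-\otimes_{kG}E$. An invariant class satisfies $(\rho_0-\rho_1)(c|_L)=0$. Hence $c|_L=0$ for all $L$, and $c=0$.
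\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
If $\cd\G$ is finite, some free $\Z\G$-module has nonzero cohomology in that degree \cite[VIII.2.3]{Br}. So the vanishing in (i) implies that $\cd\G\geq4$, and it proves the whole theorem when $h(\G)\geq4$.

Suppose that $h(\G)<\infty$. By Hillman--Linnell and Wehrfritz \cite{HL,We}, in the form recorded in \cite[Part~I]{BK}, there are normal subgroups $P\leq\G'$ of $\G$ with $P$ nilpotent, $\G'/P\cong\Z^r$ and $\G/\G'$ finite. By (G2), Shapiro's lemma and Serre's theorem that $\cd\G'=\cd\G$, we may assume that $\G=\G'$. There are four cases.
\begin{itemize}
\item If $h(P)\leq2$, then $P$ is abelian and Proposition~\ref{prop:meta} applies.
\item If $h(P)=3$ and $r=0$, then $\G$ is finitely generated nilpotent and (G1) applies.
\item If $h(P)=3$ and $r\geq1$, apply Lemma~\ref{lem:three} to a normal subgroup $P\rtimes\Z$, and then use (G2).
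\item If $h(P)\geq4$, exhaust $P$ by finitely generated subgroups of the same Hirsch length, and use (G1), (G3) and (G2).
\end{itemize}

It remains to prove the vanishing when $h(\G)=\infty$. By \cite[Section~3]{KLM}, each elementary amenable group lies in one of the following classes $\mathcal X_\alpha$. The class $\mathcal X_0$ consists of the trivial group, and one takes unions at limit ordinals. A group lies in $\mathcal X_{\alpha+1}$ if it has a normal subgroup $H$, with finitely generated virtually abelian quotient, all of whose finitely generated subgroups lie in $\mathcal X_\alpha$. Hirsch length is additive in extensions, and is the supremum of its values on finitely generated subgroups \cite[Chapter~1]{Hi02}.

We induct on $\alpha$. If $\G\in\mathcal X_{\alpha+1}$ and $h(\G)=\infty$, then $h(H)=\infty$. So $H$ is an increasing union of finitely generated groups in $\mathcal X_\alpha$ of Hirsch length at least four. Each satisfies (i), by the finite case or by induction. Now apply (G3) and (G2).
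\end{proof}

\section{Nonsingularity of higher-order Blanchfield pairings}\label{sec:higher}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ be the left $k\G$-module $\Hom_R(V,R)$. The map $\Theta$ identifies it with $V$, with sides exchanged by the involution, so $E$ is flat or free when $V$ is. Let $D_*$ be a free $k\G$-resolution of $k$. By flatness, $V\otimes_{k\G}D_*$ is a projective $R$-resolution of $H_0(N;V)$. Hence $\Ext^n_R(H_0(N;V),R)=H^n(\G;E)$, and Theorem~\ref{thm:general}(b) becomes
\begin{equation}\label{eq:five}
0\to H^2(\G;E)\to H_1(N,\p N;V)\xrightarrow{\ad}H_1(N;V)^\wedge\to H^3(\G;E)\xrightarrow{\phi^*}H^3(N;E).
\end{equation}
Theorem~\ref{thm:groups} gives (a) and (c), and also (b) when $\cd\G\neq3$.

Let $\cd\G=3$ and let $E$ be free and nonzero, so that $H^3(\G;E)\neq0$. We must decide when $\phi^*$ is injective. If $\p N\neq\emptyset$, its target vanishes. If $N$ is closed, its target is $E_\G$, and $\phi^*$ is cap product with $\phi_*[N]$. If $\G$ is not virtually polycyclic, restrict to a summand $k\G$ of $E$. The resulting map $H^3(\G;k\G)\to k$ has a kernel by Theorem~\ref{thm:groups}(iii). If $\G$ is virtually polycyclic, then by (G1) the group $H_3(\G;k)$ is either zero or free of rank one on a fundamental class. Cap product with that class is an isomorphism onto the free $k$-module $E_\G$. So $\phi^*$ is injective exactly when $\phi_*[N]\neq0$.
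\end{proof}

\begin{remark}
The sequence \eqref{eq:five} holds for any group $\G$ such that $V$ is flat over $k\G$ and $H_*(N;V)$ is torsion. We do not know whether Theorem~\ref{thm:main} extends to all groups for which $k\G$ is an Ore domain.
\end{remark}

\begin{remark}
The theorem also settles the torsion case of the examples $V=\C[\Z^\mu]\otimes\C^d$ in \cite{Po}, given by an epimorphism $\phi\colon\pi\to\Z^\mu$ and a representation $\pi\to U(d)$. Split $\C^d$ into the vectors fixed by $\ker\phi$ and their orthogonal complement. The first summand gives a free $\C[\Z^\mu]$-module, to which Theorem~\ref{thm:main} applies if it is nonzero. The second has $H_0=0$, so it contributes a nonsingular pairing.
\end{remark}

Both corollaries need two observations. First, suppose that $\p N$ is empty or toroidal, $b_1(N)\geq1$, and $H_1(N;\Z\G_0)$ is torsion. The last condition is automatic if $b_1(N)=1$, by the Wang sequence. Then $H_0$ is torsion, $H_3=0$ and $\chi(N)=0$, so all of $H_*(N;\Z\G_0)$ is torsion. Strebel \cite{St} showed that, for a poly-(torsion-free abelian) group $H$, a map of free $\Z H$-modules is injective if it becomes injective after applying $\Z\otimes_{\Z H}-$. Apply this with $H=\ker(\G_n\to\G_0)$ to square submatrices of the boundary maps. It shows that their ranks over $\Z\G_n$ are at least their ranks over $\Z\G_0$. So $H_*(N;\Z\G_n)$ is torsion for every $n$, as in \cite[Section~2]{COT}.

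Second, a torsion module has no nonzero maps to $\Z\G_n$. So universal coefficients give
\begin{equation}\label{eq:H2}
H_2(N,\p N;\Z\G_n)\cong H^1(N;\Z\G_n)\cong H^1(\G_n;\Z\G_n).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
The pairing is hermitian by Theorem~\ref{thm:general}(c). It is nonsingular by Theorem~\ref{thm:main} unless $\cd\G_n\in\{2,3\}$. In particular this covers $\G_0=\Z$ for a zero surgery. So assume that $n\geq1$ and $\cd\G_n\in\{2,3\}$, whence $h(\G_n)\leq3$.

Let $b=b_1(N)$, and let $\wt N$ be the cover with group $\G_0=\Z^b$. The group $P=\ker(\G_1\to\G_0)$ is $H_1(\wt N)$ modulo $\Z$-torsion, and has rank at most $3-b$. We have $H_3(\wt N)=0$. By \eqref{eq:H2}, $H_2(\wt N)$ is $\Z$ if $b=1$ and is zero otherwise. We claim that $P\cong\Z^{3-b}$, and that $\wt N\to K(P,1)$ is a rational homology isomorphism.

For $b=3$ this is immediate. For $b=2$, the sequence \eqref{eq:five} embeds the trivial module $H^2(\Z^2;\Z[\Z^2])=\Z$ in $H_1(\wt N)$. So $P$ has rank one and trivial action. Being a finitely generated module, it is $\Z$, and the claim follows.

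For $b=1$, Milnor duality \cite{Mi} says that the cup product on $H^1(\wt N;\Q)$, with values in $H^2(\wt N;\Q)=\Q$, is a nonsingular skew-symmetric form preserved by the deck group. Moreover $P\neq0$, since otherwise $\G_n=\Z$. So $P$ has rank two, the map to $K(P,1)$ is a rational homology isomorphism, and $\G_0$ acts on $P\otimes\Q$ with determinant one. Now $h(\G_1)=3$, so $\G_n=\G_1$. Parts (i) and (ii) of Proposition~\ref{prop:meta} give $\cd\G_1=3$, and part (iii) then shows that $P$ is finitely generated. This proves the claim.

In each case $\G_n=\G_1$ is polycyclic of Hirsch length three. Comparing the spectral sequences of the $\G_0$-covers shows that $N\to K(\G_n,1)$ is a rational homology isomorphism. So $\phi_*[N]\neq0$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knot}]
Let $n\geq1$, and let $\Delta$ be the Alexander polynomial. Since $h(\G_1)=1+\deg\Delta\geq3$, the solvable group $\G_n$ is not free, so $\cd\G_n\neq1$. By \eqref{eq:H2} and Theorem~\ref{thm:groups}(ii), $H_2(X,\p X;\Z\G_n)=0$. The sequence of the pair is therefore
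\[0\to H_1(\p X;\Z\G_n)\to\mathcal A_n\to H_1(X,\p X;\Z\G_n)\to H_0(\p X;\Z\G_n)\to\Z\to0.\]
For $n=1$ the longitude lifts to the cover, and its lifts form a $\Z$-basis of the first term. So the longitude has infinite order in $\mathcal A_1$ and lies in the radical; compare \cite{Co}. It follows, for $n\geq2$, that $\pi_1(\p X)$ embeds in $\G_n$ and that $h(\G_n)\geq4$. The first term then vanishes, and Theorem~\ref{thm:main}(c) identifies the third with $\mathcal A_n^\wedge$.
\end{proof}

\section{Singular and non-hermitian pairings}\label{sec:examples}

\subsection{Two counterexamples}

\begin{example}
Let $\Sigma$ be the closed surface of genus two, and let $N=\Sigma\times S^1$. Let $\phi\colon\pi\to\Z^2\times\Z$ be the product of the identity of $\Z$ with an epimorphism $\pi_1(\Sigma)\to\Z^2$ that factors through a free group. Take $V=R=\Z[\Z^3]$. The homology is annihilated by $t-1$, where $t$ is the class of the circle, so it is torsion. We have $\Ext^1_R(H_0,Q/R)\cong H^2(\Z^3;R)=0$, so the nonsingularity hypothesis of \cite{Po} holds. However $\phi_*[N]=0$, and \eqref{eq:five} gives $\coker\ad\cong\Z$.
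\end{example}

\begin{example}
Let $N=S^1\times D^2$ and $V=R=\Q[t^{\pm1}]$. Cut $\p D^2$ into four equal arcs, and assign the resulting annuli alternately to $A$ and $B$. A quarter turn of $D^2$ exchanges $A$ and $B$ and is isotopic to the identity. It therefore induces a chain equivalence $\sigma$ satisfying the hermitian hypothesis of \cite{Po}. The homology of $(N,B)$ is $R/(t-1)$, concentrated in degree one, so $\lambda$ is nonsingular by Theorem~\ref{thm:general}(b). For $x\neq0$ this gives $\lambda(x,x)=c/(t-1)$ with $c\in\Q^\times$. The conjugate of this element of $Q/R$ is its negative, so $\lambda$ is not hermitian.
\end{example}

\subsection{The torsion hypothesis}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Put $R=\Z\G$. Choose an epimorphism $\phi\colon\Phi\to\G$ from a free group on $y_1,\dots,y_l$, and an element $w\in\ker\phi\cap[\Phi,\Phi]$ whose vector of Fox derivatives $\nabla w\in R^l$ is nonzero modulo $2$. For instance, arrange that $\phi(y_1)=1\neq\phi(y_2)$ and take $w=[y_1,y_2]$. Build an oriented 4-manifold $W$ from a 0-handle, 1-handles $x,y_1,\dots,y_l$, and a 2-handle attached along $x^2w$. Extend $\phi$ by $\phi(x)=1$, and let $N=\p W$. Then $\pi_1(N)\to\pi_1(W)\to\G$ is onto.

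The second boundary map of $W$ is the row $\rho=(2,\nabla w)$. So $H_2(W;R)=0$, and duality gives an exact sequence
\begin{equation}\label{eq:handle}
0\to R\Big/\sum_jR\ol{\rho_j}\to H_1(N;R)\to H_1(W;R)\to0.
\end{equation}
Call the first term $D$. It is killed by $2$, and augmentation maps it onto $\Z/2$.

We claim that if $q\in Q$ and $q\rho\in R^{l+1}$, then $q\in R$. Indeed $a=2q$ lies in $R$, and $a\nabla w\equiv0$ modulo $2$. Since $\mathbb F_2\G$ is a domain, $a\in2R$, as claimed. It follows that $R^{l+1}/R\rho$ is torsion-free, and hence so is its submodule $H_1(W;R)$. Thus $TH_1(N;R)=D\neq0$. The conjugate of the claim says that $D^\wedge=0$. So $\Bl=0$.

For the last assertion, take $l=4$ and $\G=\Phi/\Phi^{(n+1)}$, and let $w$ belong to a free basis of $\Phi^{(n+1)}$. The vector $\nabla w$ is the 1-cycle traced by $w$ in the Cayley graph of $\G$, so it is nonzero modulo $2$. We show by induction that $\ker(\pi\to\Phi/\Phi^{(i)})=\pi_r^{(i)}$ for $0\leq i\leq n+1$. Assume this for some $i\leq n$, and put $R'=\Z[\Phi/\Phi^{(i)}]$. Over $R'$ we have $\rho=(2,0)$. So the analogue of \eqref{eq:handle} is
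\[0\to R'/2\to H_1(\pi_r^{(i)};\Z)\to R'/2\oplus\Phi^{(i)}/\Phi^{(i+1)}\to0.\]
The group $\Phi^{(i)}/\Phi^{(i+1)}$ is free abelian, and $\phi$ induces the projection to it. The kernel of this projection on $H_1(\pi_r^{(i)};\Z)$ is thus exactly the $\Z$-torsion subgroup. This completes the induction, so $\G=\G_n$.
\end{proof}

\subsection{Rings over which every pairing is nonsingular}

\begin{proof}[Proof of Proposition~\ref{prop:rings}]
Since $Q$ is semisimple and flat over $R$, it is an injective $R$-module. The proof of Theorem~\ref{thm:general}(a) then gives $\ker\ad\cong\Ext^1_R(F,R)$.

Suppose that $R$ has injective dimension at most one. Then $Q/R$ is injective, so $\ad$ is onto. The module $F$ embeds in some $Q^j$, and hence in $R^j$ after clearing denominators on the right. So $\Ext^1_R(F,R)\cong\Ext^2_R(R^j/F,R)=0$.

Conversely, let $I$ be a left ideal. By padding a presentation matrix with zeros, find a square matrix $X$ whose cokernel has $I$ as a direct summand. The matrix
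\[g=\begin{pmatrix}0&1\\-1&X-2\end{pmatrix}\]
is invertible, and $\coker(1+g)\cong\coker X$. Let $N=S^1\times D^2$, and let $B\subset\p N$ be an annulus winding twice around the core. Let a generator of $\pi$ act on a free hyperbolic module $V$ by $\gamma=g\oplus(\ol g^{\,T})^{-1}$. The pair $(N,B)$ is homotopy equivalent to a M\"obius band and its boundary, so $M=\coker(1+\gamma)$. Thus the torsion-free module $I$ is a summand of $M$, and hence of $F$. If $\Bl$ is nonsingular, then $\Ext^2_R(R/I,R)\cong\Ext^1_R(I,R)=0$. As $I$ was arbitrary, $R$ has injective dimension at most one.
\end{proof}

\end{document}
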